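\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\AP}{\operatorname{AP}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tor}{\operatorname{Tor}}
\def\NN{{\mathbb N}}
\def\kk{\Bbbk}
\def\va{{\mathbf a}}
\def\vb{{\mathbf b}}
\def\vc{{\mathbf c}}
\def\ve{{\mathbf e}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}

\begin{document}

\title[Artinian reductions of homogeneous semigroups]{Artinian reductions of homogeneous numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jafari and Zarzuela Armengou that a homogeneous numerical semigroup with Cohen-Macaulay tangent cone is of homogeneous type. Modulo the variable attached to the multiplicity, the semigroup ring and its tangent cone are the same quotient of the polynomial ring, as one sees by evaluating a monomial in each. No generators of the defining ideal, standard bases or Gr\"obner bases are needed. We also recover their characterization of these semigroups and their theorem on shiftings, the latter with a smaller bound.
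\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field and let $S$ be a numerical semigroup with minimal generators $n_1,\dots,n_d$, of which $n_1$ is the smallest. The semigroup ring $R=\kk[S]$ and its tangent cone $G$ are quotients $P/I$ and $P/I_*$ of $P=\kk[x_1,\dots,x_d]$, and $S$ is said to be of homogeneous type when they have the same Betti numbers. Building on work of T.~Vu \cite{V}, J.~Herzog and D.~I.~Stamate \cite{HS} proved that this happens once the generators are shifted by a large enough integer. R.~Jafari and S.~Zarzuela Armengou then found a sufficient condition that can be read from the Ap\'ery set. They call $S$ homogeneous if no element of its Ap\'ery set has factorizations of two different lengths, and their main theorem states that a homogeneous semigroup with Cohen-Macaulay tangent cone is of homogeneous type \cite[Theorem 3.17]{JZ}.

Their proof has four steps. First, a binomial generating set of $I$ is modified until $x_1$ divides the term of higher degree of each non-homogeneous member. Second, this set is shown to be a standard basis, by a lifting criterion \cite[Lemma 1.2]{HS} which rests on Herzog's theorem on super-regular sequences \cite{H}. Third, another result of \cite{H} is used to exchange the associated graded ring with the quotient by $x_1$. Fourth, one uses that Betti numbers do not change modulo a regular element. The extension to simplicial affine semigroups by J.~Saha, I.~Sengupta and P.~Srivastava \cite[Theorem 4.7]{SSS} follows the same route, with a Gr\"obner basis for a local order. The analogous Ap\'ery set criterion for projective closures, due to I.~Garc\'ia-Marco, P.~Gimenez and M.~Gonz\'alez-S\'anchez \cite{GGG}, is also proved through Gr\"obner bases.

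\medskip

In this paper we show that the first three steps can be omitted. If $G$ is Cohen-Macaulay, both $R/x_1R$ and $G/x_1G$ have a basis indexed by the Ap\'ery set. If $S$ is also homogeneous, every monomial of $P$ has the same coordinates in the two bases. Hence
\[
I+(x_1)=I_*+(x_1),
\]
and the fourth step finishes the proof (cf.\ Theorem~\ref{main}). This equality of ideals is in fact equivalent to the two hypotheses together (cf.\ Proposition~\ref{equiv}). The existence of a special standard basis, on which the earlier proofs depend, becomes a consequence (cf.\ Theorem~\ref{char}).

The tools are classical. The reduction modulo $x_1$ is taken from \cite{HS,JZ}, and the criterion for $G$ to be Cohen-Macaulay is A.~Garc\'ia's \cite{G}. The idea of comparing Betti numbers through the Ap\'ery basis of $R/x_1R$ goes back to E.~Kunz \cite{K}, who used it to compare two semigroups of the same multiplicity. Ap\'ery sets were used to describe $G$ as a $\kk[x_1]$-module by T.~Cortadellas and S.~Zarzuela \cite{CZ}. What we add is the direct comparison of $R/x_1R$ with $G/x_1G$.

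\medskip

The paper is organized as follows. Section 2 contains the notation and two standard lemmas, with their proofs. Section 3 begins with the proof of the main theorem, which uses only these two lemmas, and then derives the characterization \cite[Theorem 3.12]{JZ}. In Section 4 we treat shiftings by a pigeonhole argument (cf.\ Corollary~\ref{shift}).

\section{Preliminaries}

Let $S\subseteq\NN$ be minimally generated by $n_1,\dots,n_d$, with $n_1<n_i$ for $i\ge2$. We never use that the generators are coprime, so we do not require it. For $\va\in\NN^d$ put $s(\va)=\sum a_in_i$ and $|\va|=\sum a_i$. We call $\va$ a \emph{factorization} of $s(\va)$ of \emph{length} $|\va|$. The \emph{order} $\ord(s)$ of $s\in S$ is the greatest length of a factorization of $s$, and the factorizations of that length are called \emph{maximal}. The \emph{Ap\'ery set} is $\AP(S)=S\setminus(n_1+S)$.

Let $R=\kk[t^{n_1},\dots,t^{n_d}]$, let $\fm=(t^{n_1},\dots,t^{n_d})$, and let $G=\bigoplus_{r\ge0}\fm^r/\fm^{r+1}$ be the \emph{tangent cone}. The ring $R$ has the $\kk$-basis $\{t^s\}_{s\in S}$, and $\fm^r$ is spanned by the $t^s$ with $\ord(s)\ge r$. So $G$ has the $\kk$-basis $\{(t^s)^*\}_{s\in S}$, where $(t^s)^*$ is the class of $t^s$ in $\fm^{\ord(s)}/\fm^{\ord(s)+1}$.

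Let $P=\kk[x_1,\dots,x_d]$, and let $\varphi\colon P\to R$ and $\psi\colon P\to G$ be the surjective algebra maps sending $x_i$ to $t^{n_i}$ and to $(t^{n_i})^*$, respectively. Since $\psi(x^\va)$ is the class of $t^{s(\va)}$ in $\fm^{|\va|}/\fm^{|\va|+1}$, we have
\begin{equation}\label{mon}
\varphi(x^\va)=t^{s(\va)},\qquad
\psi(x^\va)=\begin{cases}(t^{s(\va)})^*&\text{if $\va$ is maximal,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
We set $I=\ker\varphi$ and $I_*=\ker\psi$.

Applied to polynomials and ideals, the words \emph{degree} and \emph{homogeneous} refer to the standard grading. We also grade $P$ by \emph{weight}, the weight of $x^\va$ being $s(\va)$. Both $R$ and $G$ are graded by weight. For a finitely generated $P$-module $M$ graded by weight, $\beta_i^P(M)$ denotes the rank of the $i$-th module in its minimal free resolution.

The first lemma is Garc\'ia's criterion \cite{G}.

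\begin{lem}\label{CM}
The following statements are equivalent.
\begin{enumerate}
\item $G$ is Cohen-Macaulay.
\item $x_1$ is a non-zero-divisor on $G$.
\item $\ord(s+n_1)=\ord(s)+1$ for all $s\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1)$\Leftrightarrow$(2): Let $i\ge2$. A sum of $n_1$ copies of $n_i$ equals the longer sum of $n_i$ copies of $n_1$, so $\psi(x_i^{n_1})=0$ by \eqref{mon}. No power of $\psi(x_1)$ vanishes, because $n_1$ is the smallest generator. Hence $\fp=(x_2,\dots,x_d)G$ is nilpotent and $G/\fp=\kk[x_1]$. Thus $G$ has dimension one and $\fp$ is its only minimal prime. Associated primes of $G$ are homogeneous, so the only other possible one is $\fp+x_1G$. Both (1) and (2) say that this ideal is not associated.

\vspace{2mm}
(2)$\Leftrightarrow$(3): The product $x_1(t^s)^*$ is $(t^{s+n_1})^*$ if $\ord(s+n_1)=\ord(s)+1$, and is zero otherwise.
\end{proof}

The second lemma is a textbook fact (cf.\ \cite[Proposition 1.1.5]{BH}). We write $\bar P=P/(x_1)$.

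\begin{lem}\label{red}
Let $M$ be a finitely generated $P$-module graded by weight. If $x_1$ is a non-zero-divisor on $M$, then $\beta_i^P(M)=\beta_i^{\bar P}(M/x_1M)$ for all $i$.
\end{lem}

\begin{proof}
Let $F$ be the minimal free resolution of $M$. The homology of $F/x_1F$ is $\Tor^P(M,\bar P)$, which is also the homology of $0\to M\xrightarrow{x_1}M\to0$. So $F/x_1F$ is a free resolution of $M/x_1M$ over $\bar P$, and it is still minimal.
\end{proof}

\section{Semigroups with homogeneous Ap\'ery sets}

\begin{dfn}[cf.\ {\cite[Definitions 3.1 and 3.14]{JZ}}]
The semigroup $S$ is \emph{homogeneous} if every factorization of every element of $\AP(S)$ is maximal. It is \emph{of homogeneous type} if $\beta_i^P(R)=\beta_i^P(G)$ for all $i$.
\end{dfn}

We can now prove \cite[Theorem 3.17]{JZ}.

\begin{thm}\label{main}
If $S$ is homogeneous and $G$ is Cohen-Macaulay, then $I+(x_1)=I_*+(x_1)$ and $S$ is of homogeneous type.
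\end{thm}

\begin{proof}
We have $x_1t^s=t^{s+n_1}$ in $R$ and, by Lemma~\ref{CM}, $x_1(t^s)^*=(t^{s+n_1})^*$ in $G$. So $x_1$ is a non-zero-divisor on both rings, and the quotients $R/x_1R$ and $G/x_1G$ have bases indexed by $\AP(S)$, given by the classes of $t^s$ and of $(t^s)^*$.

We compute the image of a monomial $x^\va$ in these two quotients by \eqref{mon}. If $s(\va)\notin\AP(S)$, it is zero in both. If $s(\va)\in\AP(S)$, then $\va$ is maximal because $S$ is homogeneous, so in both the image is the basis element indexed by $s(\va)$. The surjections $P\to R/x_1R$ and $P\to G/x_1G$ therefore have the same kernel, that is, $I+(x_1)=I_*+(x_1)$. By Lemma~\ref{red},
\[
\beta_i^P(R)=\beta_i^{\bar P}\bigl(P/(I+(x_1))\bigr)=\beta_i^{\bar P}\bigl(P/(I_*+(x_1))\bigr)=\beta_i^P(G).\qedhere
\]
\end{proof}

\begin{rem}
Every step respects weights. So $R$ and $G$ have the same Betti numbers in each weight, and not only the same total Betti numbers.
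\end{rem}

The equality of ideals in Theorem~\ref{main} characterizes its hypotheses.

\begin{prop}\label{equiv}
The following statements are equivalent.
\begin{enumerate}
\item $S$ is homogeneous and $G$ is Cohen-Macaulay.
\item $I+(x_1)=I_*+(x_1)$.
\item Every $s\in S$ with a non-maximal factorization has a maximal factorization $\vc$ with $c_1>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2): This is part of Theorem~\ref{main}.

\vspace{2mm}
(2)$\Rightarrow$(3): Let $\va$ be a maximal and $\vb$ a non-maximal factorization of $s$. Then $x^\va-x^\vb\in I$ and $x^\vb\in I_*$, so $x^\va\in I_*+(x_1)$. Hence $(t^s)^*=\psi(x^\va)$ lies in $\psi(x_1P)$. By \eqref{mon}, this space is spanned by the basis elements $(t^{s(\vc)})^*$ with $\vc$ maximal and $c_1>0$. So $s=s(\vc)$ for such a $\vc$.

\vspace{2mm}
(3)$\Rightarrow$(1): No factorization of an element of $\AP(S)$ involves $n_1$, so $S$ is homogeneous. For any $s\in S$, the element $s+n_1$ has a factorization involving $n_1$. Either it is maximal, or (3) provides a maximal one involving $n_1$. Removing one copy of $n_1$ gives $\ord(s)\ge\ord(s+n_1)-1$. The reverse inequality always holds, so $G$ is Cohen-Macaulay by Lemma~\ref{CM}.
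\end{proof}

For the next result we need more terminology. A \emph{binomial} of $I$ is a non-zero element $x^\va-x^\vb$ with $s(\va)=s(\vb)$. For $0\ne f\in P$, let $f_*$ be its non-zero homogeneous component of least degree. As is well known, $I_*$ is generated by the $f_*$ with $0\ne f\in I$. A subset $E\subseteq I$ is a \emph{standard basis} if the $f_*$ with $f\in E$ already generate $I_*$. Let $\ve_1=(1,0,\dots,0)$, and put $\bar\vb=\vb-\ve_1$ if $b_1>0$ and $\bar\vb=\vb$ otherwise.

The local order $<_{ds}$ is defined by $x^\vb<_{ds}x^\va$ if the first non-zero entry of
\[
(|\vb|-|\va|,\ b_1-a_1,\ b_d-a_d,\ \dots,\ b_2-a_2)
\]
is positive. The \emph{leading monomial} of a non-zero polynomial is its largest monomial for this order. A \emph{minimal Gr\"obner basis} of $I$ is a subset of $I$ whose leading monomials minimally generate the ideal of leading monomials of $I$.

\begin{thm}[{\cite[Theorem 3.12]{JZ}}]\label{char}
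The following statements are equivalent.
\begin{enumerate}
\item $S$ is homogeneous and $G$ is Cohen-Macaulay.
\item Whenever $x^\va-x^\vb\in I$ and $|\va|>|\vb|$, we have $s(\va)\notin\AP(S)$, and also $a_1\ge b_1$ if $\bar\vb$ is maximal.
\item $I$ has a minimal binomial generating set $E$ such that $x_1$ divides the term of higher degree of each non-homogeneous member of $E$.
\item Some set $E$ as in {\rm(3)} is a standard basis.
\item $I$ has a minimal Gr\"obner basis of binomials in which $x_1$ divides no leading monomial but occurs in each non-homogeneous member.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2): Since $\vb$ is not maximal, $s(\va)=s(\vb)\notin\AP(S)$. If $\bar\vb$ is maximal, then $b_1=0\le a_1$, for otherwise $\vb=\bar\vb+\ve_1$ would be maximal by Lemma~\ref{CM}.

\vspace{2mm}
(2)$\Rightarrow$(1): The first assertion in (2) says that $S$ is homogeneous. Suppose that $\ord(s+n_1)>\ord(s)+1$. Take maximal factorizations $\va$ of $s+n_1$ and $\vc$ of $s$, and apply (2) with $\vb=\vc+\ve_1$. We get $a_1>0$, so $\va-\ve_1$ is a factorization of $s$ longer than $\vc$, which is impossible. Now apply Lemma~\ref{CM}.

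\vspace{2mm}
(1)$\Rightarrow$(5): For $s\in S$, let $u_s$ be the smallest monomial of weight $s$ for $<_{ds}$. Its exponent is a maximal factorization of $s$ with the largest possible first coordinate. By Lemma~\ref{CM}, $x_1$ divides $u_s$ whenever $s\notin\AP(S)$.

The binomials $f_\va=x^\va-u_{s(\va)}$ with $x^\va\ne u_{s(\va)}$ form a $\kk$-basis of $I$, and their leading monomials $x^\va$ are distinct. So these $x^\va$ are all the leading monomials of $I$, and the $f_\va$ for which $x^\va$ is minimal under divisibility form a minimal Gr\"obner basis. Let $f_\va$ be one of its members. If $f_\va$ is non-homogeneous, then $s(\va)\notin\AP(S)$ and $x_1$ divides $u_{s(\va)}$. If $a_1>0$, then again $x_1$ divides $u_{s(\va)}$, so $f_\va/x_1$ is a binomial of $I$ with leading monomial $x^\va/x_1$. This contradicts minimality, so $a_1=0$.

\vspace{2mm}
(5)$\Rightarrow$(3): Division by binomials of $I$ preserves weights, and it terminates because there are finitely many monomials of each weight. So the Gr\"obner basis generates $I$. In a non-homogeneous member the leading monomial is the term of lower degree, so $x_1$ divides the other term. Take for $E$ a minimal generating subset.

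\vspace{2mm}
(3)$\Rightarrow$(1) and (4): Let $J=(f_*\mid f\in E)\subseteq I_*$. Each $f\in E$ is congruent to $f_*$ modulo $x_1$, so $I+(x_1)=J+(x_1)$. This ideal is homogeneous and contains $I$, so it contains $I_*$. Hence
\[
I+(x_1)=J+(x_1)=I_*+(x_1),
\]
and (1) holds by Proposition~\ref{equiv}. By Lemma~\ref{CM}, $x_1$ is then a non-zero-divisor modulo $I_*$, so the second equality gives $I_*=J+x_1I_*$. The graded Nakayama lemma yields $I_*=J$, which is (4).

\vspace{2mm}
(4)$\Rightarrow$(3): This is immediate.
\end{proof}

\section{Shifted families of semigroups}

Let $0<n_1<\dots<n_d$, with $d\ge2$, now be any generating sequence of $S$, minimal or not. Put $m_i=n_d-n_i$ and $g=\gcd(m_1,\dots,m_{d-1})$. These numbers do not change when the sequence is shifted. We verify condition (3) of Proposition~\ref{equiv} by a familiar pigeonhole exchange, which appears in \cite[Lemma 4.1]{BOP} and was applied to shiftings in \cite{C}.

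\begin{thm}\label{bound}
If $n_d>(m_1/g-1)m_2$, then $S$ is homogeneous and $G$ is Cohen-Macaulay.
\end{thm}

\begin{proof}
A longest expression of an element as a sum of the $n_i$ uses only minimal generators, so it is a maximal factorization. By Proposition~\ref{equiv}, it suffices to show that if $s$ has a longest expression $\va$ and a shorter one $\vb$, then some longest expression of $s$ involves $n_1$. We may assume $a_1=0$. Since $s\le|\vb|n_d$,
\[
\sum_{i=2}^{d-1}a_im_i=|\va|n_d-s\ge n_d>(m_1/g-1)m_2 .
\]
As $m_i\le m_2$ for $i\ge2$, at least $m_1/g$ summands of the expression $\va$ lie in $\{n_2,\dots,n_{d-1}\}$. List the corresponding $m_i$, with repetitions. Their partial sums, including the empty one, give at least $m_1/g+1$ multiples of $g$, so two of them are congruent modulo $m_1$. Thus for some $q\ge1$ of these summands, the $m_i$ add up to a multiple $pm_1$. Here $0<p<q$, because $0<m_i<m_1$. The $q$ summands themselves add up to
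\[
qn_d-pm_1=pn_1+(q-p)n_d .
\]
Replacing them by the $q$ summands on the right gives a longest expression involving $n_1$.
\end{proof}

Applying Theorems~\ref{bound} and~\ref{main} to the shifted sequence, we obtain:

\begin{cor}\label{shift}
For every integer $j\ge0$ with $j>(m_1/g-1)m_2-n_d$, the semigroup $\langle n_1+j,\dots,n_d+j\rangle$ is homogeneous, has Cohen-Macaulay tangent cone, and is of homogeneous type.
\end{cor}

\begin{rem}
In \cite[Corollaries 6.4 and 6.5]{JZ} this conclusion is reached for
\[
j>m_1m_2\left(\frac{gc+m_1}{m_{d-1}}+d\right)-n_d,
\]
where $c$ is the conductor of $\langle m_1/g,\dots,m_{d-1}/g\rangle$. By \cite{C} and \cite{OP} it holds for $j>m_1^2-n_1$ (cf.\ \cite[Section 4]{St}). Corollary~\ref{shift} covers both ranges. Bounds for the analogous question on projective closures are given in \cite{GGG}.
\end{rem}

The following example shows that the strict inequality in Theorem~\ref{bound} cannot be relaxed.

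\begin{ex}
Let $w\ge4$, $n=w^2-3w+1$ and $S=\langle n,n+1,n+w\rangle$. The generators are minimal since $n>w$, and $n_3=(w-1)^2=(m_1/g-1)m_2$. Consider
\[
s=(w-1)(n+1)=(w-2)(n+w).
\]
Since $s<wn$, its order is $w-1$. A factorization $\va$ of $s$ of length $w-1$ satisfies $a_2+wa_3=w-1$, so $\va=(0,w-1,0)$. Hence condition (3) of Proposition~\ref{equiv} fails.
\end{ex}

\end{document}
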